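\documentclass[11pt,letterpaper,twoside]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{A LINKING NUMBER FOR SPLITTING SPHERES IN $S^4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} We give a short, self-contained proof of Tatsuoka's theorem that the unlink of two $2$-spheres in $S^4$ has infinitely many splitting spheres up to isotopy. The spheres are told apart by the linking number of two surfaces in $S^1\times S^3\times(0,1)$.

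\section{Introduction}

\noindent The subject of this note is the non-uniqueness of the spheres that split a link in $S^4$.

\begin{defn}
A \textit{splitting sphere} for a link $K=K_1\sqcup K_2\subset S^4$ is an embedded $3$-sphere in $S^4\setminus K$ that separates $K_1$ from $K_2$. We compare splitting spheres up to isotopy in $S^4\setminus K$.
\end{defn}

\noindent The analogous $2$-spheres in $S^3$ are unique up to isotopy. Hughes, Kim, and Miller \cite{HKM} found that uniqueness fails in $S^4$ for unlinks of surfaces of large enough genus, and asked what happens for two $2$-spheres. Tatsuoka \cite{Ta} answered the question, and we reprove her result.

\begin{theorem}\label{main}
The $2$-component unlink $K$ of $2$-spheres in $S^4$ has infinitely many pairwise non-isotopic splitting spheres.
\end{theorem}

\begin{remark}
We know of two earlier proofs. Tatsuoka's combines cyclic covers and a theorem of Cerf with the nontriviality of the Budney--Gabai diffeomorphisms $\delta_k$ of $S^1\times B^3$ \cite{BG}. Kim, Nahm, and Tatsuoka \cite{KNT1} pass instead to the double branched cover $S^1\times S^3$. Both proofs depend on the construction of the invariant $W_3$ in \cite{BG} and on its calculation there. Homological arguments are available when a component has positive genus \cite{KNT2}, but these do not cover Theorem~\ref{main}.

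The proof below uses only transversality and isotopy extension. We replace $W_3$ by a single linking number $\lambda$, and choose an example for which $\lambda$ reduces to the intersection number of two disks. Several ideas are borrowed. The use of the branched cover, and of a diffeomorphism whose two lifts contribute equally, comes from \cite{KNT1}. Barbell maps are due to Budney and Gabai \cite{BG}, who also study diffeomorphisms through families of arcs and linking numbers in configuration spaces. The definition of $\lambda$ is modeled on Watanabe's $\Theta$-invariant \cite{Wa}, a triple intersection in the space of pairs of points that builds on work of Kuperberg--Thurston, March\'e, and Lescop. No result of these papers is assumed.
\end{remark}

\noindent Our examples come from the barbell map of \cite[Section 5]{BG}, so we recall it and prove the one property that we need. Let $P$ be $B^3$ with the interiors of two disjoint small balls $B_1,B_2$ removed, and put
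\[
I=[-\tfrac1{10},\tfrac1{10}],\qquad N=P\times I .
\]
Let $\alpha_1,\alpha_2\subset P$ be disjoint arcs, with $\alpha_i$ running from $\partial B_i$ to $\partial B^3$, and let $D_i$ be the disk $\alpha_i\times I$.

\begin{lemma}[Budney--Gabai]\label{barbell}
There is a diffeomorphism $\beta$ of $N$, equal to the identity near $\partial N$, such that $\beta^k(D_1)\cdot D_2=\pm k$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Let $z_1$ be the center of $B_1$. Choose $w:I\times[0,1]\to\inter B^3\setminus B_2$, equal to $z_1$ near the boundary of the square, that generates $\pi_2(B^3\setminus B_2)\cong\Z$. For each $\tau\in I$, translate a neighborhood of $B_1$ (which we may take as small as we like) around the loop $w(\tau,\cdot)$. Extend these motions to isotopies $\varphi_{\tau,t}$ supported in $\inter B^3\setminus B_2$, smooth in $\tau$ and stationary for $\tau$ near $\partial I$. Set $\beta(z,\tau)=(\varphi_{\tau,1}(z),\tau)$.

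Prolong $D_1$ into $B_1\times I$ so that $z_1\times I$ is one of its edges. During the isotopy this edge sweeps out a generator of $H_2((B^3\setminus \inter B_2)\times I)$, and the other edges stay fixed. So the cycle $\beta(D_1)-D_1$ is also a generator, and its intersection number with $D_2$ is $\pm1$. Finally, $\beta$ acts trivially on $H_2(N)$, which is carried by $\partial N$. Hence $\beta^k(D_1)-D_1$ is homologous in $N$ to $k(\beta(D_1)-D_1)$.
\end{proof}

\noindent\textbf{Conventions.} Manifolds and maps are smooth. A dot denotes algebraic intersection number. Preimages of submanifolds are oriented by their co-orientations, after a small perturbation to achieve transversality. We write $a\approx b$ for real numbers with $|a-b|\le\frac15$.

\section{Proof of Theorem 2}

\noindent Regard $S^3$ as the unit quaternions, so that $G=\R\times S^3$ is a group with central subgroup $\R=\R\times\{1\}$. For $p=(x,v)\in G$ and $s\in\R$, write $p+s=(x+s,v)$. If $p$ and $q$ lie on the same \textit{vertical line} $\R\times\{v\}$, then $q-p$ denotes the real number $p^{-1}q$. The involution
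\[
\iota(x,v)=(-x,-\bar v)
\]
reflects both factors, so it preserves orientation. It exchanges the hemisphere $H=\{\operatorname{Re}v>0\}$ of $S^3$ with the opposite one.

The quotient of $G$ by $\iota$ and the integer translations is $S^4$, with branch set $K$. Indeed, the slab $[-\frac14,\frac14]\times S^3$ with the involution $\iota$ is the double branched cover of a $4$-ball along an unknotted $2$-sphere, and so is the slab $[\frac14,\frac34]\times S^3$ with the involution $\iota+1$. The common boundary $\Sigma$ of the two $4$-balls is a splitting sphere for $K$. Its preimage in $G$ is
\[
\widetilde\Sigma=(\tfrac14+\tfrac12\Z)\times S^3 .
\]

\step{Step 1: the invariant.} Call a diffeomorphism $F$ of $G$ \textit{periodic} if $F(p+1)=F(p)+1$ for all $p$. For such an $F$, define
\[
\Phi:(G/\Z)\times[0,1]\to G,\qquad \Phi(p,s)=F(p)^{-1}F(p+s).
\]
For an integer $n$, the equation $\Phi(p,s)=n$ says that $F(p+s)=F(p+n)$, so it holds exactly when $s=n$. Thus $\Phi$ misses the endpoints of the arcs
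\[
J_+=[2,3],\qquad J_-=[-3,-2]\qquad\text{in }\R\subset G,
\]
and it sends the boundary of its domain to the points $0$ and $1$, which lie on neither arc. After a small perturbation of $\Phi$, the compact sets $Z_\pm=\Phi^{-1}(J_\pm)$ are therefore disjoint closed oriented surfaces in the $5$-manifold
\[
W=(G/\Z)\times(0,1)=S^1\times S^3\times(0,1).
\]
Since $H_2(W)=0$, they have a linking number, obtained by intersecting $Z_-$ with any $3$-chain bounded by $Z_+$. We set
\[
\lambda(F)=\operatorname{lk}(Z_+,Z_-)\in\Z .
\]
Changing the perturbation, or isotoping $F$ through periodic diffeomorphisms, changes $Z_+$ and $Z_-$ by disjoint cobordisms in $W\times[0,1]$. So $\lambda(F)$ is well defined and invariant under such isotopies. Moreover,
\begin{equation}\label{vanish}
F(\widetilde\Sigma)=\widetilde\Sigma\quad\Longrightarrow\quad\lambda(F)=0 .
\end{equation}
To see this, note that $\widetilde\Sigma$ cuts $G$ into slabs of height $\frac12$, which $F$ permutes, preserving adjacency. For $0\le s\le1$, the points $p$ and $p+s$ lie in the union of three consecutive slabs, and hence so do their images. The $\R$-coordinate of $\Phi$ is thus at most $\frac32$, and $Z_+$ is empty.

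\step{Step 2: the spheres.} In $H\cong\R^3$, take two spherical shells $C_1,C_2\cong S^2\times[0,1]$ lying in disjoint balls. Take a tube $T=D^2\times[0,5]$ that starts on the inner boundary of $C_1$, crosses $C_1$ once, crosses $C_2$ once, and ends on the inner boundary of $C_2$ (Figure~\ref{fig}). Apart from its two end disks, $T$ meets the shells in the \textit{crossings}
\[
X_1=D^2\times[1,2]\subset C_1,\qquad X_2=D^2\times[3,4]\subset C_2 .
\]
Gluing $T$ abstractly to $C_1\sqcup C_2$ along its end disks alone gives a $3$-ball with two holes, which we identify with $P$. We obtain an immersion $\pi:P\to H$ that is two-to-one over the crossings and one-to-one elsewhere.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \x in {-2.2,2.2}
  {\filldraw[fill=gray!25,even odd rule] (\x,0) circle (1.5) (\x,0) circle (1.05);}
\filldraw[fill=red!35,draw=red,fill opacity=.6] (-3.24,-.15) rectangle (3.24,.15);
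\node at (-4.1,.8) {$C_1$};
\node at (4.1,.8) {$C_2$};
\node[red] at (0,.45) {$T$};
\draw[->] (-.6,-1.5) node[below] {$X_1$} -- (-.92,-.05);
\draw[->] (.6,-1.5) node[below] {$X_2$} -- (.92,-.05);
\end{tikzpicture}
\caption{A cross-section of $\pi(P)\subset H$. In $\R\times H$, the tube passes above the shells, at height $7/2$ over $X_1$ and at height $11/2$ over $X_2$.}
\label{fig}
\end{figure}

Choose $h:P\to\R$ equal to $0$ on the shells, to $\frac72$ on the part of the tube over $X_1$, and to $\frac{11}2$ on the part of the tube over $X_2$. Embed $N=P\times I$ in $\R\times H$ by
\[
(z,\tau)\mapsto(h(z)+\tau,\pi(z)).
\]
For $(y,r)\in X_i$ and $\tau\in I$, let $c(y,r,\tau)\in C_i\times I$ and $b(y,r,\tau)\in T\times I$ be the two points of $N$ over $(y,r)$ with $I$-coordinate $\tau$. We may take $D_i=\{c(0,r,\tau):(0,r)\in X_i,\ \tau\in I\}$. Define $5$-balls in $N\times N$ by
\[
E_i=\big\{\big(c(y,r,\tau),\,b(y,r,\tau')\big):(y,r)\in X_i,\ \tau,\tau'\in I\big\},\qquad i=1,2 .
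\]
Each $E_i$ meets $\partial(N\times N)$ exactly in its own boundary.

Call $q-p$ an \textit{offset} if $p,q\in N$ lie on the same vertical line. The offset is $\approx0$ if $p$ and $q$ lie in the same interval $z\times I$. It is $\approx\frac72$ if $(p,q)\in E_1$, and $\approx\frac{11}2$ if $(p,q)\in E_2$. The only other offsets are the negatives of these. Consequently:
\begin{enumerate}
\item[(a)] no offset is a nonzero integer, and no offset has absolute value in $(1,3)$;
\item[(b)] if $d$ and $d'$ are offsets with $1<d'-d<3$, then $d\approx\frac72$ or $d\approx-\frac{11}2$.
\end{enumerate}
By (a), the integer translates of $N$ and $\iota(N)$ are pairwise disjoint, so $N$ projects to an embedded copy of itself in $S^4\setminus K$. Let $f:S^4\to S^4$ be $\beta$ on this copy and the identity elsewhere. Fix $k\in\Z$ and put $g=\beta^k$. Then $f^k$ lifts to a periodic diffeomorphism $F$ that commutes with $\iota$, equals $g$ on $N$, and is the identity outside the translates of $N$ and $\iota(N)$. Steps 3 and 4 will show that
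\begin{equation}\label{value}
\lambda(F)=\pm2k .
\end{equation}

This implies the theorem. Suppose that the splitting spheres $f^i(\Sigma)$ and $f^j(\Sigma)$ are isotopic, and take $k=i-j$. By isotopy extension, there is a compactly supported isotopy $\psi_t$ of $S^4\setminus K$ with $\psi_0=\mathrm{id}$ and $\psi_1f^k(\Sigma)=\Sigma$. It lifts to an isotopy $\widetilde\psi_t$ of $G$ through periodic diffeomorphisms, starting at the identity, and $\widetilde\psi_1F$ preserves $\widetilde\Sigma$. By \eqref{vanish} and \eqref{value},
\[
\pm2k=\lambda(F)=\lambda(\widetilde\psi_1F)=0,
\]
so $i=j$.

\step{Step 3: reduction to one ball.} We locate the unperturbed set $Z_+$. Let $(p,s)\in Z_+$, and assume first that $p$ lies over the closure of $H$. We have $F(p+s)=F(p)+s'$ with $2<s'<3$, so $1<s'-s<3$. If $F$ fixed one of the points $p$ and $p+s$, it would move the other vertically, within a translate of $N$, by the distance $s'-s$. This contradicts (a).

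So $F$ moves both points. After an integer translation, we have $p\in\inter N$ and $p+s=q+n$ with $q\in\inter N$ and $n\in\Z$. Now
\[
s=(q-p)+n,\qquad s'=(g(q)-g(p))+n ,
\]
so $s'-s$ is a difference of two offsets. By (b), either $q-p\approx\frac72$ and $n=-3$, or $q-p\approx-\frac{11}2$ and $n=6$. Thus $(p,s)$ lies in the interior of one of the two disjoint $5$-balls
\[
E=\{(p,\,q-p-3):(p,q)\in E_1\},\qquad E'=\{(p,\,q-p+6):(q,p)\in E_2\}
\]
in $W$. Any real value of $\Phi$ on $E'$ is an offset plus $6$, hence positive. So $E'$ misses $Z_-$.

To treat the other hemisphere, use the orientation-preserving involution $\sigma(p,s)=(\iota(p+s),s)$ of $W$, which exchanges the two hemispheres. Since $F$ commutes with $\iota$, and $\iota(p+s)+s=\iota(p)$, we have
\[
\Phi(\sigma(p,s))=\big(\iota F(p+s)\big)^{-1}\,\iota F(p)=F(p+s)F(p)^{-1}=F(p)\,\Phi(p,s)\,F(p)^{-1}.
\]
Conjugation in $G$ fixes $J_\pm$ pointwise and preserves their co-orientations. So $\sigma$ preserves $Z_+$ and $Z_-$, and it preserves their orientations if we perturb $\Phi$ on $E$ and on $\sigma E$ compatibly with this formula.

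Therefore $Z_+$ lies in the interiors of the four balls $E,E',\sigma E,\sigma E'$, and each of its four parts bounds a $3$-chain inside its own ball. The balls $E'$ and $\sigma E'$ contribute nothing to $\lambda(F)$, while $E$ and $\sigma E$ contribute equally. Hence $\lambda(F)=2\ell$, where $\ell$ is the linking number in $\inter E$ of the closed surface $Z_+\cap E$ with the properly embedded surface $Z_-\cap\inter E$.

\step{Step 4: the linking number in $E$.} Identify $E$ with $E_1$, so that $\Phi(p,q)=g(p)^{-1}g(q)-3$. Let $V\subset N\times N$ be the set of pairs $(p,q)$ in a common interval $z\times I$ with $q$ strictly above $p$. It is co-oriented by the orientation of $P$. From the list of offsets,
\[
Z_+\cap E=E_1\cap(g\times g)^{-1}(E_2),\qquad Z_-\cap E=E_1\cap(g\times g)^{-1}(V).
\]

We deform $E_1$ and $E_2$ into products. For $0\le\theta\le1$, let
\[
E_i^\theta=\big\{\big(c(\theta y,r,\tau),\ b(y,\ \theta r+(1-\theta)2i,\ \tau')\big):(y,r)\in X_i,\ \tau,\tau'\in I\big\}.
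\]
This is an isotopy of properly embedded $5$-balls in $N\times N$, from $E_i^1=E_i$ to $E_i^0=D_i\times M_i$, where $M_i=D^2\times\{2i\}\times I$ is a cross-section of $T\times I$. A point of $E_i^\theta$ consists of a point of the shell and a point of the tube, both lying over $X_i$. This has three consequences, for every $\theta$:
\begin{itemize}
\item $(g\times g)(E_1^\theta)$ misses the diagonal, which is the only place where $V$ fails to be closed;
\item $E_2^\theta$ misses $V$;
\item $(g\times g)(\partial E_1^\theta)$ misses $E_2^\theta$, because a point of $\partial E_1^\theta$ has a coordinate in $\partial N$, and that coordinate is fixed by $g$ and lies over $X_1$.
\end{itemize}
So the preimages of $E_2^\theta$ and $V$ in the open ball $\inter E_1^\theta$ vary by disjoint cobordisms, the first compact and the second proper. We may therefore compute $\ell$ at $\theta=0$. After a small isotopy of $g$, we may assume that the intersections below are transverse.

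At $\theta=0$, the closed surface is the product
\[
\big(D_1\cap g^{-1}(D_2)\big)\times\big(M_1\cap g^{-1}(M_2)\big)\subset D_1\times M_1 .
\]
Its first factor is a finite set of signed points, whose signed count is $g(D_1)\cdot D_2$. Let $N^+$ be the part of $N$ that is cut off by $M_2$ and contains $C_2\times I$, and put $R=M_1\cap g^{-1}(N^+)$. Since $\partial M_1$ is fixed by $g$ and is disjoint from $N^+$, the $3$-manifold $R$ lies in $\inter M_1$ and has boundary $M_1\cap g^{-1}(M_2)$. Our surface thus bounds the signed sum of the $3$-manifolds $p\times R$ over $p\in D_1\cap g^{-1}(D_2)$.

It remains to intersect $p\times R$ with $(g\times g)^{-1}(V)$. Let $\rho$ be the vertical segment that runs from $g(p)$ up to $\partial N$. We must count, with signs, the points of $R$ on the arc $g^{-1}(\rho)$. As $\rho\subset D_2\subset N^+$, these are all the points of $M_1$ on that arc. The arc starts at $p\in C_1\times I$. It ends at the top of $\rho$, which is fixed by $g$ and lies in $C_2\times I$. Since $M_1$ separates $C_1\times I$ from $C_2\times I$, the count is $\pm1$, with the same sign for every $p$. By Lemma~\ref{barbell},
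\[
\ell=\pm\,g(D_1)\cdot D_2=\pm k .
\]
This proves \eqref{value}, and with it Theorem~\ref{main}. \qed

\begin{remark}
Step 1 uses only that $F$ is a periodic homeomorphism, since $\Phi$ can be approximated by smooth maps. So no two of the spheres $f^k(\Sigma)$ are related even by a compactly supported topological ambient isotopy of $S^4\setminus K$.
\end{remark}

\end{document}
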